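\documentclass[12pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\EB}{E_{\mathrm{Bog}}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\hc}{\mathrm{H.c.}}

\title{Bose Gases as a Sum of Squares:\\ a short Proof of the Lee-Huang-Yang Formula\\ in the Gross-Pitaevskii Regime and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Lee-Huang-Yang formula for a Bose gas with integrable interaction in the Gross-Pitaevskii regime. The lower and the upper bound follow from one sum of squares representation of the Hamiltonian, whose coefficients involve only the zero energy scattering solution. The same argument determines the low lying eigenvalues for scattering lengths of order $N^{\kappa-1}$ with $\kappa<\frac18$. This recovers a theorem of Brooks \cite{Br}, with a smaller error and without a monotonicity assumption on the potential.
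\end{abstract}

\section{Introduction}
Let $V\in L^1(\mathbb{R}^3)$ be non-negative, radial and compactly supported, with scattering length $\fa>0$, and let $\Lambda$ be the three-dimensional unit torus. For $\kappa\geq 0$ set $\mu:=N^\kappa$, $L:=N^{1-\kappa}$ and $v(x):=L^2V(Lx)$. We consider the operator
\begin{align*}
H:=\sum_{i=1}^N(-\Delta_{x_i})+\sum_{i<j}v(x_i-x_j),
\end{align*}
defined as a quadratic form on $L^2_{\mathrm{sym}}(\Lambda^N)$, and its eigenvalues $E^{(1)}\leq E^{(2)}\leq\dots$. As in \cite{H,HST,Br}, their leading order is expressed through the box scattering length $\fa_L$, given by
\begin{align}
\label{Eq:Box}
\frac{8\pi\fa_L}{L}:=\min\left\{\int_\Lambda 2|\nabla f|^2+v|f|^2:\ \int_\Lambda f=1\right\}.
\end{align}
Unless stated otherwise, momenta range over $2\pi\mathbb{Z}^3\setminus\{0\}$. The theory of Bogoliubov \cite{B} and Lee, Huang and Yang \cite{LHY} predicts that the ground state energy is close to
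\begin{align}
\label{Eq:EBog}
\EB:=4\pi\fa_L\mu(N-1)+\frac12\sum_{k}\left\{\sqrt{|k|^4+16\pi\fa\mu|k|^2}-|k|^2-8\pi\fa\mu+\frac{(8\pi\fa\mu)^2}{2|k|^2}\right\}.
\end{align}

The leading order of this prediction was established in \cite{LY,LSY}. The second order was obtained in \cite{YY,FS} for the thermodynamic limit, and in \cite{BBCS} for the Gross-Pitaevskii regime $\kappa=0$. The proof in \cite{BBCS} conjugates $H$ with a sequence of unitary operators. It was extended to very small $\kappa>0$ in \cite{BCS} and simplified in \cite{HST}, and more general potentials are discussed in \cite{RT}. Brooks \cite{Br} replaced the unitary operators by an algebraic change of variables built from the two-body Feshbach-Schur map, see also \cite{BBCO}. Our aim is a simpler proof of his results, the first of which is the following \cite[Theorem 1]{Br}.

\begin{thm}
\label{Th:GP}
For $\kappa=0$ we have $E^{(1)}=\EB+o(1)$ as $N\to\infty$.
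\end{thm}

Since the argument does not change for small positive $\kappa$, we obtain Theorem \ref{Th:GP} as a special case of the next result. Let $0=\lambda^{(1)}\leq\lambda^{(2)}\leq\dots$ be the finite sums $\sum_k m_k\sqrt{|k|^4+16\pi\fa\mu|k|^2}$ with $m_k\in\mathbb{N}_0$, listed with multiplicity.

\begin{thm}
\label{Th:Beyond}
Let $0\leq\kappa<\frac18$ and $d\in\mathbb{N}$. Then
\begin{align*}
E^{(d)}=\EB+\lambda^{(d)}+O(\delta),\qquad \delta:=N^{-4(\frac18-\kappa)}(\log N)^{\frac32}.
\end{align*}
\end{thm}

This contains \cite[Theorem 2]{Br}, where $V$ is assumed to be decreasing and the error is $N^{-\frac52(\frac18-\kappa)}$. A parity argument applied to our trial state also gives the ground state bound of \cite[Theorem 3]{Br}, whose order is that of the next term in the expansion \cite{COSS}.

\begin{thm}
\label{Th:Upper}
For $\kappa=0$ there is a $C>0$ such that $E^{(1)}\leq\EB+C\frac{\log N}{N}$ for large $N$.
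\end{thm}

The other part of \cite[Theorem 3]{Br}, an upper bound with error $N^{\frac{13\kappa}{4}-\frac12}$ for $\kappa<\frac{2}{13}$, is neither used nor reproved here.

Two central ideas are taken from \cite{Br}: to write $H$ as a sum of squares of nonlinear variables, and to make these squares small with a cubic correction of a Bogoliubov state (such corrections go back to \cite{YY}). The splitting of the potential in Eq.~(\ref{Eq:FS}) is due to Fournais and Solovej \cite{FS}, see also \cite{F,FGJMO}. What is new is the choice of the variable $A_k$ in Eq.~(\ref{Eq:Variables}). It carries the Bogoliubov coefficients from the start, so that a single completion of the square accounts for the pairing term, the cubic term and the Lee-Huang-Yang constant. As a result we need no Feshbach-Schur map or estimates on its momentum dependence, no approximate commutation relations, and no momentum cut-off in the representation of $H$. All errors in this representation are bounded by one function of the occupation numbers.

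We use the same two results on condensation as \cite{Br}, and only in the last step of the lower bound. Let $a_k$ be the annihilation operator of the mode $e^{ikx}$, and write $n_k:=a_k^\dagger a_k$, $\cN:=\sum_kn_k$ and $\ev{X}_\Psi:=\langle\Psi,X\Psi\rangle$. For any sequence of normalized states $\Psi\in L^2_{\mathrm{sym}}(\Lambda^N)$ the following holds.
\begin{itemize}
\item[(C1)] If $\kappa=0$ and $\ev{H}_\Psi\leq4\pi\fa N+o(N)$, then $\ev{\cN}_\Psi=o(N)$. This is the theorem of Lieb and Seiringer \cite{LS1,LS2}; see also \cite[Section 2.1]{RT} for this formulation.
\item[(C2)] If $0<\kappa<\frac25$ and $\ev{H}_\Psi\leq4\pi\fa\mu N+O(\mu^{5/2})$, then $\ev{\cN}_\Psi=O(\mu^{5/2})$. This is \cite[Theorem 1.2]{F} with $\epsilon=0$, rescaled to the unit torus.
\end{itemize}
Thus Theorem \ref{Th:GP} relies only on the qualitative statement (C1).

From now on $\kappa<\frac18$ and $d$ are fixed and $N$ is large. In particular $\mu^8\leq N$, and $\delta=\mu^4N^{-1/2}(\log N)^{3/2}$ tends to zero. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $V,\kappa,d$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. For operators, $X=O(Y)$ means $\pm X\lesssim Y$ in the sense of forms.

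\section{The two-body Scattering Solution}
Let $f=1+\varphi$ be the minimizer in Eq.~(\ref{Eq:Box}). The minimum equals $\int v-\langle v,h^{-1}v\rangle$, where $h^{-1}$ is the pseudo-inverse of $-2\Delta+v$ compressed to functions of mean zero, so our $\fa_L$ is the one of \cite{Br}. The minimizer is unique, hence real and even. It is non-negative, because $|f|/\int|f|$ does not have a larger energy. It solves
\begin{align}
\label{Eq:Scattering}
-2\Delta f+vf=\frac{8\pi\fa_L}{L}.
\end{align}
Define $g_k:=N\int_\Lambda vf\,e^{-ikx}$ for all $k\in2\pi\mathbb{Z}^3$. These numbers are real and even in $k$. In terms of the Fourier coefficients $\varphi_k$ of $\varphi$, Eq.~(\ref{Eq:Scattering}) reads
\begin{align*}
g:=g_0=8\pi\fa_L\mu,\qquad N\varphi_k=-\frac{g_k}{2|k|^2}.
\end{align*}
The next lemma is all we need to know about the two-body problem. The comparison of $\fa_L$ with $\fa$ is known from \cite{H}.

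\begin{lem}
\label{Lem:Two}
We have $\int_\Lambda\big(v+vf^2+v\varphi^2+|\nabla\varphi|^2\big)\lesssim L^{-1}$ and $|\fa_L-\fa|\lesssim L^{-1}$. Moreover $|g_k|\leq g\simeq\mu$, and
\begin{align*}
g-g_k\lesssim\mu\min\Big\{1,\frac{|k|^2}{L^2}\Big\},\qquad\sum_k\frac{g_k^2}{|k|^2}\lesssim\mu N,\qquad\sum_k\frac{(g_k-g_{k-p})^2}{|k|^2}\lesssim\mu^2|p|.
\end{align*}
\end{lem}
\begin{proof}
The trial function $1$ in Eq.~(\ref{Eq:Box}) gives the first bound and $g\lesssim\mu$. It follows that $\sum_kg_k^2/|k|^2=4N^2\|\nabla\varphi\|^2\lesssim\mu N$. The bounds on $|g_k|$ and $g-g_k$ hold because $vf$ is non-negative, even and supported in $|x|\lesssim L^{-1}$. The numbers $g_k-g_{k-p}$ are the Fourier coefficients of $N(1-e^{ipx})vf$, whose modulus is at most $C\sqrt{|p|/L}\,Nvf$. Since $(1-\Delta)^{-1}$ has a positive kernel,
\begin{align*}
\sum_k\frac{(g_k-g_{k-p})^2}{1+|k|^2}\lesssim\frac{|p|}{L}\Big(g^2+\sum_k\frac{g_k^2}{1+|k|^2}\Big)\lesssim\mu^2|p|.
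\end{align*}

It remains to compare $\fa_L$ and $\fa$. The solution of $(-2\Delta+V)F=0$ on $\mathbb{R}^3$ with $F\to1$ satisfies $0\leq F\leq1$, and $F=1-\fa/|x|$ for large $|x|$. Fix a smooth function $\chi$ supported in $|x|<\frac12$ and equal to $1$ near the origin, and set $u(x):=1-\chi(x)(1-F(Lx))$. Then $\int_\Lambda u=1+O(L^{-1})$ and $(-2\Delta+v)u=w/L$, where $w$ is the smooth function which equals $2\fa\Delta(\chi/|x|)$ for $x\neq0$. It does not depend on $L$, and $\int w=8\pi\fa$. Testing Eq.~(\ref{Eq:Scattering}) with $u$ gives $8\pi\fa_L\int u=8\pi\fa+\int w\varphi$. The last term is $O(L^{-1})$, as $|\varphi_k|\lesssim L^{-1}|k|^{-2}$.
\end{proof}

\section{The many-body Sum of Squares}
We introduce the Bogoliubov coefficients in the normalization
\begin{align*}
e_k:=\sqrt{(|k|^2+g)^2-g_k^2},\qquad\alpha_k:=\sqrt{\tfrac12\big(|k|^2+g+e_k\big)},\qquad\beta_k:=\frac{g_k}{2\alpha_k},
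\end{align*}
so that
\begin{align}
\label{Eq:Algebra}
\alpha_k^2+\beta_k^2=|k|^2+g,\qquad2\alpha_k\beta_k=g_k,\qquad\alpha_k^2-\beta_k^2=e_k.
\end{align}
By Lemma \ref{Lem:Two} we have $e_k^2\geq|k|^4+2g|k|^2$ and $|k|^2\leq\alpha_k^2\leq|k|^2+g$, as well as $\beta_k^2\lesssim\mu^2/(|k|^2+\mu)$ and $\beta_k^2\leq g_k^2/|k|^2$. Therefore
\begin{align}
\label{Eq:Sums}
\sum_k\beta_k^2\lesssim\mu N,\qquad\sum_k\frac{\beta_k^2}{|k|}\lesssim\mu^2\log N,\qquad\sum_k\frac{\beta_k^2}{|k|^2}\lesssim\mu^{\frac32},\qquad\sum_k\beta_k^4\lesssim\mu^{\frac72},
\end{align}
where the part $|k|>N$ of the second sum is estimated with the first one.

Let $q_x:=\sum_ke^{ikx}a_k$ and $\rho_k:=\sum_{p\neq0,k}a_{p-k}^\dagger a_p$. Being the second quantization of a contraction, $\rho_k$ commutes with $\cN$ and satisfies $\|\rho_k\Psi\|\leq\|\cN\Psi\|$. Our variables are
\begin{align}
\label{Eq:Variables}
A_k&:=\alpha_ka_k+\beta_kS_k,\qquad\text{where}\quad S_k:=\frac1N\big(a_{-k}^\dagger a_0+2\rho_k\big)a_0,\\
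\nonumber
\psi_{xy}&:=q_xq_y-\varphi(x-y)\big(a_0+q_x+q_y\big)a_0,
\end{align}
and the corresponding squares are
\begin{align*}
\mathbb{A}:=\sum_kA_k^\dagger A_k,\qquad\mathbb{V}:=\frac12\iint v(x-y)\,\psi_{xy}^\dagger\psi_{xy}\,\mathrm{d}x\,\mathrm{d}y.
\end{align*}
To measure errors we set $\cK:=\sum_k|k|n_k\geq\cN$ and $\Theta:=\mu^{3/2}\log N$, and use the commuting operators
\begin{align*}
\cZ:=\mu^{\frac74}\sqrt{\frac{\cN+1}{N}},\qquad\cM:=\cN+\frac{\cK}{\sqrt\mu}+\Theta,\qquad\cE:=(\cZ+\cZ^2)\cM.
\end{align*}
Here $\cZ$ is small on condensed states, and $\cM$ will be controlled by $\mathbb{A}$.

\begin{prop}
\label{Prop:Main}
On $L^2_{\mathrm{sym}}(\Lambda^N)$ we have
\begin{align*}
H=\EB+\mathbb{A}+\mathbb{V}+\cC+O(\cZ^2\cM),
\end{align*}
where $\cC=O(\cZ\cN)$ changes $\cN$ by $\pm1$. In particular $H=\EB+\mathbb{A}+\mathbb{V}+O(\cE)$.
\end{prop}

The proof uses one estimate on quartic terms.

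\begin{lem}
\label{Lem:Quartic}
Let $T_k=\sum_{p\neq0,k}r_{k,p}\,a_{p-k}^\dagger a_p$ with $|r_{k,p}|\lesssim\mu/|k|$. Then
\begin{align*}
\sum_kT_k^\dagger T_k=\sum_{k}\sum_{p\neq0,k}|r_{k,p}|^2n_p+O(\mu^2\cN\cK).
\end{align*}
\end{lem}
\begin{proof}
The double sum is the commutator produced by normal ordering. The expectation of the normal ordered part in a state $\Psi$ is bounded in modulus by a constant times
\begin{align*}
\sum_{k}\sum_{p,p'\neq0,k}\frac{\mu^2}{|k|^2}\left(\frac{|p-k|^2}{|p|^2}\|a_{p'}a_{p-k}\Psi\|^2+\frac{|p|^2}{|p-k|^2}\|a_{p'-k}a_p\Psi\|^2\right).
\end{align*}
In both terms we sum over $k$ with the indices of the two annihilation operators fixed, and use $\sum_{k\neq0,l}|k|^{-2}|k-l|^{-2}\lesssim|l|^{-1}$. This leaves $\mu^2\sum_{l,l'}|l|\,\|a_{l'}a_l\Psi\|^2\leq\mu^2\ev{\cN\cK}_\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Main}]
For fixed $N$ all terms below are continuous in the form norm of $H$, so we may compute on trigonometric polynomials. We write $X\equiv Y$ if $X-Y=O(\cZ^2\cM)$, and note that $\cZ^2\cM\geq\mu^3N^{-1}(\cN+1)(\cK+\mu^2)$. Put
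\begin{align*}
\cN_0:=a_0^\dagger a_0=N-\cN,\qquad m:=N^{-2}\cN_0(\cN_0-1+4\cN).
\end{align*}

\emph{The square $\mathbb{V}$.} Let $P$ be the projection in $L^2(\Lambda^2)$ onto the states with at least one particle in the zero mode. Regarding $v$, $f$ and $\sigma:=vf(1-\varphi)$ as functions of $x-y$, we have the identity
\begin{align}
\label{Eq:FS}
v=(1-fP)^\dagger v(1-fP)+\big((1-P)vfP+\hc\big)+P\sigma P.
\end{align}
Since $1-fP=(1-P)-\varphi P$, the second quantizations of the three terms are
\begin{align*}
\mathbb{V},\qquad\sum_k\frac{g_k}{2}\big(a_k^\dagger S_k+\hc\big),\qquad\frac{\sigma_0}{2}\cN_0(\cN_0-1)+\cN_0\sum_k(\sigma_0+\sigma_k)n_k,
\end{align*}
where $\sigma_k$ are the Fourier coefficients of $\sigma$. As $\|\sigma\|_1\lesssim L^{-1}$ and $\sigma$ is supported in $|x|\lesssim L^{-1}$, we have $|\sigma_k-\sigma_0|\lesssim|k|L^{-2}$. The third term is therefore $\frac12N^2\sigma_0m+O(\mu^2\cK/N)$. Testing Eq.~(\ref{Eq:Scattering}) with $1-\varphi$ gives $\sigma_0=g/N+2\|\nabla\varphi\|^2$, and hence
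\begin{align}
\label{Eq:Step1}
H\equiv\mathbb{V}+\sum_k\Big\{|k|^2n_k+\frac{g_k}{2}\big(a_k^\dagger S_k+\hc\big)\Big\}+\Big(\frac{gN}{2}+\sum_k\frac{g_k^2}{4|k|^2}\Big)m.
\end{align}

\emph{The square $\mathbb{A}$.} The same operator $m$ appears when we multiply out
\begin{align*}
S_k^\dagger S_k=m+n_{-k}&+\Big(\frac{\cN_0(\cN_0-1)}{N^2}-1\Big)n_{-k}+\frac{4\cN_0}{N^2}\big(\rho_k^\dagger\rho_k-\cN\big)\\
&+\frac{2}{N^2}\big((a_0^\dagger)^2a_0\,\rho_ka_{-k}+\hc\big).
\end{align*}
Multiply by $\beta_k^2\lesssim\mu$ and sum over $k$. The third term on the right contributes $O(\mu\cN^2/N)$. The fourth contributes $O(\mu^2\cN\cK/N)$, by Lemma \ref{Lem:Quartic} with $r_{k,p}=\beta_k$. We call the contribution of the last term $-\cC$. By Cauchy-Schwarz and Eq.~(\ref{Eq:Sums}),
\begin{align*}
|\ev{\cC}_\Psi|\lesssim N^{-\frac12}\|\cN^{\frac34}\Psi\|\sum_k\beta_k^2\|\cN^{\frac14}a_{-k}\Psi\|\lesssim\mu^{\frac74}N^{-\frac12}\ev{\cN^{\frac32}}_\Psi\leq\ev{\cZ\cN}_\Psi.
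\end{align*}
With Eq.~(\ref{Eq:Algebra}) we obtain
\begin{align}
\label{Eq:Step2}
\mathbb{A}+\cC\equiv\sum_k\Big\{(|k|^2+g)n_k+\frac{g_k}{2}\big(a_k^\dagger S_k+\hc\big)\Big\}+m\sum_k\beta_k^2.
\end{align}

\emph{The constant.} Subtracting Eq.~(\ref{Eq:Step2}) from Eq.~(\ref{Eq:Step1}) gives
\begin{align*}
H-\mathbb{A}-\mathbb{V}-\cC\equiv\frac{gN}{2}m-g\cN+E_2\,m,\qquad E_2:=\sum_k\Big(\frac{g_k^2}{4|k|^2}-\beta_k^2\Big).
\end{align*}
The summand equals $\beta_k^2(\alpha_k^2-|k|^2)/|k|^2$, so $0\leq E_2\lesssim\mu^{5/2}$. Since $N^2m=N(N-1)+2N\cN+O(\cN^2)$, the right hand side is $\equiv\frac g2(N-1)+E_2$, and $\frac g2(N-1)$ is the first term in Eq.~(\ref{Eq:EBog}). Finally, let
\begin{align*}
h_k(s,t):=\frac12\Big\{\sqrt{(|k|^2+s)^2-t^2}-|k|^2-s+\frac{t^2}{2|k|^2}\Big\}.
\end{align*}
Then $E_2=\sum_kh_k(g,g_k)$, while the second term in Eq.~(\ref{Eq:EBog}) is $\sum_kh_k(8\pi\fa\mu,8\pi\fa\mu)$. On the convex set $|t|\leq s\leq C\mu$ the square root, call it $e$, lies between $|k|^2$ and $|k|^2+s$. Hence $\partial_sh_k=\frac{t^2}{2e(e+|k|^2+s)}$ and $\partial_th_k=\frac t2(|k|^{-2}-e^{-1})$ are $O(\mu^2|k|^{-4})$. By Lemma \ref{Lem:Two} the two sums differ by $O(\mu^3/L)=O(\mu^4/N)$, which is $\equiv0$.
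\end{proof}

The last step and Lemma \ref{Lem:Two} also show that
\begin{align}
\label{Eq:Rough}
\EB=4\pi\fa\mu N+O(\mu^{\frac52}).
\end{align}

\section{The lower Bound}
\label{Sec:Lower}
Let $\cF$ be the Fock space of the non-zero modes. Following \cite{LNSS}, we identify $L^2_{\mathrm{sym}}(\Lambda^n)$ with the subspace $\{\cN\leq n\}$ of $\cF$ by forgetting the occupation number of the zero mode. The operator $a_0$, applied to an $n$-particle state, becomes $\sqrt{n-\cN}$. On $\cF$ we define
\begin{align*}
b_k:=\gamma_ka_k+\nu_ka_{-k}^\dagger,\qquad\gamma_k:=\frac{\alpha_k}{\sqrt{e_k}},\qquad\nu_k:=\frac{\beta_k}{\sqrt{e_k}}.
\end{align*}
From $e_k\geq|k|\alpha_k\geq|k|^2$ and Eq.~(\ref{Eq:Sums}) we get
\begin{align}
\label{Eq:GammaNu}
\gamma_k^2\lesssim\sqrt\mu,\qquad\gamma_k^2\leq\frac{e_k}{|k|^2},\qquad\sum_k\nu_k^2\lesssim\mu^{\frac32},\qquad\sum_k|k|\nu_k^2\lesssim\mu^2\log N.
\end{align}
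Since $\gamma_k^2-\nu_k^2=1$ and $\nu\in\ell^2$, the $b_k$ are unitarily equivalent to the $a_k$, and $a_k=\gamma_kb_k-\nu_kb_{-k}^\dagger$. Let $\cG_n$ be the spectral subspace $\{\sum_kb_k^\dagger b_k\leq n\}$. Both $a_k$ and $a_k^\dagger$ map $\cG_n$ to $\cG_{n+1}$. We will compare $\mathbb{A}$ with
\begin{align*}
\bH:=\sum_kt_ke_k\,b_k^\dagger b_k,\qquad t_k:=\min\Big\{1,\frac{R}{|k|}\Big\},
\end{align*}
where $R\geq2\pi$ is chosen as follows. The dispersions $t_ke_k$ and $\sqrt{|k|^4+16\pi\fa\mu|k|^2}$ are both $\simeq\sqrt\mu$ for $|k|=2\pi$, and both $\gtrsim\min\{|k|,R\}\sqrt\mu$ for all $k$, uniformly in $R$. We fix $R$, independent of $N$, so large that for neither of them the modes $|k|>R$ enter the lowest $d$ levels. For $|k|\leq R$ they differ by $O(\mu^2/N)$, by Lemma \ref{Lem:Two}. Hence the $d$-th eigenvalue of $\bH$ is $\lambda^{(d)}+O(\mu^2/N)$, and $\lambda^{(d)}\lesssim\sqrt\mu$.

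\subsection{Control of the Error Operator $\cE$}

\begin{lem}
\label{Lem:Moments}
We have $\cM\lesssim\bH+\Theta$. For $\zeta\in\cG_n$, $j\in\mathbb{N}$ and $\ell:=\sqrt\mu\,n+\mu^{3/2}$,
\begin{align}
\label{Eq:Moments}
\ev{(\cN+1)^j}_\zeta\leq C_j\ell^j\|\zeta\|^2,\qquad\ev{(\cN+1)\cM}_\zeta\lesssim\ell\,\ev{\cM}_\zeta.
\end{align}
If in addition $n\lesssim\mu\log N$, $\|\zeta\|\lesssim1$ and $\ev{\bH}_\zeta\lesssim\Theta$, then $\ev{\cE}_\zeta\lesssim\delta$.
\end{lem}
\begin{proof}
The first claim and the case $j=1$ follow from $n_k\leq2\gamma_k^2b_k^\dagger b_k+2\nu_k^2(b_{-k}^\dagger b_{-k}+1)$ and Eq.~(\ref{Eq:GammaNu}), since $|k|\gamma_k^2\leq t_ke_k$. Larger $j$ follow by induction from $\ev{\cN^{j+1}}_\zeta=\sum_k\ev{(\cN+1)^j}_{a_k\zeta}$. In the same way $\ev{(\cN+1)n_k}_\zeta=\ev{\cN+2}_{a_k\zeta}\lesssim\ell\ev{n_k}_\zeta$, which gives the second bound in Eq.~(\ref{Eq:Moments}). Under the additional assumptions, $\ev{\cM}_\zeta\lesssim\Theta$ and $\ev{\cZ^2\cM}_\zeta\lesssim\mu^{7/2}\Theta^2/N=\delta^2/\Theta$. Cauchy-Schwarz then yields $\ev{\cZ\cM}_\zeta\lesssim\delta$.
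\end{proof}

\begin{lem}
\label{Lem:Lower}
There are $C,\epsilon>0$ such that $\ev{H}_\Psi\geq(\EB+\lambda^{(d)}-C\delta)\|\Psi\|^2$ for all $N$-particle states $\Psi$ in $\{\cZ\leq\epsilon\}$ that are orthogonal to the first $d-1$ eigenvectors of $\bH$.
\end{lem}
\begin{proof}
On $\{\cN\leq N\}$ we have $A_k=\sqrt{e_k}\,b_k+\beta_kD_k$, where
\begin{align*}
D_k:=a_{-k}^\dagger(s-1)+\frac2N\rho_k\sqrt{\cN_0},\qquad s:=\frac1N\sqrt{\cN_0(\cN_0-1)},
\end{align*}
and $(1-s)^2\leq(\cN+1)/N$. Since $t_k\leq1$,
\begin{align}
\label{Eq:Cross}
\ev{\mathbb{A}}_\Psi\geq\sum_kt_k\|A_k\Psi\|^2\geq\ev{\bH}_\Psi-\sum_kt_k\Big(e_k\|\cZ^{\frac12}b_k\Psi\|^2\mu^{-1}+\mu\,\beta_k^2\|\cZ^{-\frac12}D_k\Psi\|^2\Big).
\end{align}
By Eq.~(\ref{Eq:Sums}) and Lemma \ref{Lem:Quartic},
\begin{align*}
\sum_kt_k\big(\alpha_k^2n_k+\beta_k^2(n_{-k}+1)\big)\lesssim\mu\cM,\qquad\sum_kt_k\beta_k^2\rho_k^\dagger\rho_k\lesssim\mu^{\frac52}\cN\cM.
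\end{align*}
Shifting $\cN$ by one changes $\cZ$ by a bounded factor. Hence the two parts of the last sum in Eq.~(\ref{Eq:Cross}) are bounded by constants times the expectations of $\cZ\cM$ and of $\mu^{7/2}\frac{\cN+1}{N}\cZ^{-1}\cM=\cZ\cM$, respectively. Proposition \ref{Prop:Main} and $\mathbb{V}\geq0$ now give, for $\Psi$ in $\{\cZ\leq\epsilon\}$,
\begin{align*}
\ev{H-\EB}_\Psi\geq\ev{\bH-C\cE'}_\Psi,\qquad\cE':=\mathbf{1}(\cZ\leq\epsilon)\,\cE.
\end{align*}
For $\epsilon\leq1$ we have $0\leq\cE'\leq2\epsilon\cM$. The range of $\Pi:=\mathbf{1}(\bH\leq\Theta)$ lies in $\cG_n$ with $n\lesssim\mu\log N$, so Lemma \ref{Lem:Moments} yields
\begin{align*}
\cE'\leq2\Pi\cE'\Pi+2(1-\Pi)\cE'(1-\Pi)\lesssim\delta+\epsilon(1-\Pi)\bH.
\end{align*}
For small $\epsilon$ we conclude that $\bH-C\cE'\geq\Pi\bH+\frac12(1-\Pi)\bH-C'\delta$. Since $\Theta/\sqrt\mu\to\infty$, halving $\bH$ above $\Theta$ does not affect its first $d$ eigenvalues and eigenvectors.
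\end{proof}

\subsection{Proof of the lower Bound in Theorem \ref{Th:Beyond}}
We remove the restriction $\cZ\leq\epsilon$ by the IMS localization of \cite{LNSS}. Let $\chi_1,\chi_2$ be fixed real Lipschitz functions of $\cZ^2$ with $\chi_1^2+\chi_2^2=1$, supported in $\cZ\leq\epsilon$ and $\cZ\geq\frac\epsilon2$ respectively. As functions of $\cN$ they have Lipschitz constants $O(\mu^{7/2}/N)$. The kinetic energy commutes with $\cN$, and $W:=\sum_{i<j}v(x_i-x_j)\geq0$ changes $\cN$ by at most two. With $\Psi_n:=\mathbf{1}(\cN=n)\Psi$ we therefore have
\begin{align*}
\Big|\ev{H}_\Psi-\sum_{i}\ev{H}_{\chi_i\Psi}\Big|=\frac12\Big|\sum_{i,n,n'}\big(\chi_i(n)-\chi_i(n')\big)^2\langle\Psi_n,W\Psi_{n'}\rangle\Big|\lesssim\frac{\mu^7}{N^2}\sum_n\ev{W}_{\Psi_n}.
\end{align*}
The second quantization $W'$ of $(1-P)v(1-P)$ commutes with $\cN$. Since $\|PvP\|\lesssim L^{-1}$, it satisfies $W\lesssim W'+\mu N$ and $W'\lesssim W+\mu N$. Thus $\sum_n\ev{W}_{\Psi_n}\lesssim\ev{H+\mu N}_\Psi$.

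We may assume $E^{(d)}\leq\EB+\lambda^{(d)}$. The span of the first $d$ eigenvectors of $H$ contains a normalized $\Psi$ such that $\chi_1\Psi$ is orthogonal to the first $d-1$ eigenvectors of $\bH$. For this state
\begin{align*}
E^{(d)}\geq\ev{H}_{\chi_1\Psi}+\ev{H}_{\chi_2\Psi}-C\frac{\mu^8}{N},
\end{align*}
and Lemma \ref{Lem:Lower} applies to $\chi_1\Psi$. The state $\chi_2\Psi$ is supported on $\cN\gtrsim N\mu^{-7/2}$. By Eq.~(\ref{Eq:Rough}), and (C1) if $\kappa=0$ or (C2) if $\kappa>0$, this forces $\ev{H}_{\chi_2\Psi}\geq(\EB+\lambda^{(d)})\|\chi_2\Psi\|^2$ for large $N$. As $\mu^8/N\leq\delta$, we obtain $E^{(d)}\geq\EB+\lambda^{(d)}-C\delta$.\qed

\section{Trial States and the upper Bound}
To pass from $\cF$ to a fixed particle number, we put the zero mode in a coherent state and project, in the spirit of the number conserving pair states of \cite{GA}. Let $\omega(j):=N^{j-N}N!/j!$ for $j\geq0$ and $\omega(j):=0$ for $j<0$. Then $J_n:=\sqrt{\omega(n-\cN)}$ is a contraction from $\cF$ to $L^2_{\mathrm{sym}}(\Lambda^n)$, and
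\begin{align*}
a_0J_n=\sqrt NJ_{n-1},\qquad a_kJ_n=J_{n-1}a_k,\qquad a_k^\dagger J_{n-1}=J_na_k^\dagger,\qquad J_N^2\geq1-\frac{\cN^2}{N}.
\end{align*}
The first relation is $j\omega(j)=N\omega(j-1)$, and the last one follows from $\omega(N-j)=\prod_{0\leq i<j}(1-i/N)$. So $a_0$ is replaced by $\sqrt N$ without any error: $A_kJ_N=J_{N-1}\widetilde A_k$ and $\psi_{xy}J_N=J_{N-2}\widetilde\psi_{xy}$, where
\begin{align*}
\widetilde A_k:=\sqrt{e_k}\,b_k+\frac{2\beta_k}{\sqrt N}\rho_k,\qquad\widetilde\psi_{xy}:=q_xq_y-N\varphi(x-y)-\sqrt N\varphi(x-y)(q_x+q_y).
\end{align*}
The last term in each of these expressions will be cancelled by a commutator with
\begin{align*}
B:=\sqrt N\sum_{k,p}\eta_{k,p}\,a_k^\dagger a_{p-k}^\dagger a_p,\qquad\eta_{k,p}:=\varphi_k\mathbf{1}(|k|>K_p),\qquad K_p:=2|p|+\mu^4.
\end{align*}
Let $\xi$ be a normalized vector in the span of the first $d$ eigenvectors of $\bH$. Our trial state is
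\begin{align*}
\Psi:=J_N\zeta,\qquad\zeta:=(1+B)\xi.
\end{align*}

We have $\xi\in\cG_{d-1}$ and $b_k\xi=0$ for $|k|>R$. The vectors obtained from $\xi$ in the computations below lie in $\cG_n$ with $n\lesssim1$. On such vectors \emph{each factor $\cN+1$ costs $\mu^{3/2}$}, by Eq.~(\ref{Eq:Moments}), and we use this without further comment. Lemma \ref{Lem:Moments} also gives
\begin{align}
\label{Eq:Xi}
\ev{\cK}_\xi\lesssim\mu^2\log N,\qquad\frac{\mu^2}{N}\Big\langle\cN\cK+\sum_pK_pn_p\Big\rangle_\xi\lesssim\delta_1:=\mu^{\frac{15}{2}}\frac{\log N}{N}.
\end{align}
Note that $N\sum_{|k|>r}\varphi_k^2\lesssim\mu^2/(Nr)$ for $r\geq1$. We can write $B=\sqrt N\sum_{|k|>\mu^4}\varphi_ka_k^\dagger\rho_k'$, where $\rho_k'$ is again the second quantization of a contraction. Cauchy-Schwarz in $k$ then shows, for $\theta\in\cG_n$ with $n\lesssim1$, that $B\theta\in\cG_{n+3}$ and
\begin{align}
\label{Eq:B}
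\|B\theta\|\lesssim\mu^{-1}N^{-\frac12}\|(\cN+1)^{\frac32}\theta\|\lesssim\mu^{\frac54}N^{-\frac12}\|\theta\|.
\end{align}
In particular $\|\Psi\|^2=1+O(\mu^{5/4}N^{-1/2})$.

\subsection{Annihilation of $A_k$}

\begin{lem}
\label{Lem:A}
We have $\sum_k\|\widetilde A_k\zeta-\sqrt{e_k}\,b_k\xi\|^2\lesssim\delta_1$.
\end{lem}
\begin{proof}
Commuting $\sqrt{e_k}\,b_k=\alpha_ka_k+\beta_ka_{-k}^\dagger$ through $B$ gives
\begin{align*}
\widetilde A_k\zeta-\sqrt{e_k}\,b_k\xi=\sqrt{e_k}\,Bb_k\xi+\frac{2\beta_k}{\sqrt N}\rho_kB\xi+\beta_k[a_{-k}^\dagger,B]\xi+\frac{1}{\sqrt N}T_k\xi,
\end{align*}
where $T_k:=2\beta_k\rho_k+\sqrt N\alpha_k[a_k,B]$. By Eq.~(\ref{Eq:B}) and Eq.~(\ref{Eq:Sums}), the squared norms of the first two terms sum to $O(\mu^3/N)$ and $O(\mu^{13/2}/N)$. The operator $[a_{-k}^\dagger,B]=-\sqrt N\sum_l\eta_{l,-k}a_l^\dagger a_{-k-l}^\dagger$ has a kernel of squared $\ell^2$-norm $O(\mu^2/(N|k|))$. So the third term contributes at most $C\mu^5N^{-1}\sum_k\beta_k^2/|k|\lesssim\mu^7N^{-1}\log N$.

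The operator $T_k$ has the form considered in Lemma \ref{Lem:Quartic}, with
\begin{align*}
r_{k,p}=\frac{g_k}{\alpha_k}+N\alpha_k\big(\eta_{k,p}+\eta_{p-k,p}\big).
\end{align*}
If one of the two $\eta$'s is non-zero, then $\alpha_k\simeq|k|\simeq|p-k|$. Hence $|r_{k,p}|\lesssim\mu/|k|$ for all $k,p$. For $|k|>2K_p$ both indicator functions equal one, and $\alpha_k/|k|$ and $|p-k|/|k|$ are $1+O(K_p/|k|)$. Inserting $N\varphi_k=-g_k/(2|k|^2)$, we find for these $k$
\begin{align*}
r_{k,p}=\frac{g_k-g_{k-p}}{2|k|}+O\Big(\frac{\mu K_p}{|k|^2}\Big).
\end{align*}
Lemma \ref{Lem:Two} now gives $\sum_k|r_{k,p}|^2\lesssim\mu^2K_p$. By Lemma \ref{Lem:Quartic} and Eq.~(\ref{Eq:Xi}) we conclude that $N^{-1}\sum_k\|T_k\xi\|^2\lesssim\delta_1$.
\end{proof}

\subsection{Annihilation of $\psi_{xy}$}

\begin{lem}
\label{Lem:V}
We have $\iint v(x-y)\|\widetilde\psi_{xy}\zeta\|^2\,\mathrm{d}x\,\mathrm{d}y\lesssim\delta_1$.
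\end{lem}
\begin{proof}
Let $\varphi^{(p)}(z):=\sum_{|k|\leq K_p}\varphi_ke^{ikz}$. Then
\begin{align*}
[q_x,[q_y,B]]=\sqrt N\sum_p\big(\varphi-\varphi^{(p)}\big)(x-y)\,\big(e^{ipx}+e^{ipy}\big)a_p.
\end{align*}
Commuting $q_xq_y$ through $B$, we obtain in $L^2(\Lambda^2;\cF)$, and thus for almost all $x,y$,
\begin{align*}
\widetilde\psi_{xy}\zeta={}&(1+B)\big(q_xq_y-N\varphi(x-y)\big)\xi+\big([q_x,B]q_y+[q_y,B]q_x\big)\xi\\
&-\sqrt N\sum_p\varphi^{(p)}(x-y)\big(e^{ipx}+e^{ipy}\big)a_p\xi-\sqrt N\varphi(x-y)(q_x+q_y)B\xi.
\end{align*}
We estimate the four terms separately, recalling that $\int v+\int v\varphi^2\lesssim\mu/N$.

For the first term write $q_x=\sum_ke^{ikx}(\gamma_kb_k-\nu_kb_{-k}^\dagger)$. On vectors with $O(1)$ quasi-particles the creation part is $O(\mu^{3/4})$ by Eq.~(\ref{Eq:GammaNu}), and so is the annihilation part if only $O(1)$ modes are occupied. Normal ordering with respect to the $b_k$, and using $\gamma_k\nu_k=g_k/(2e_k)$, we get
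\begin{align*}
\big\|\big(q_xq_y-N\varphi(x-y)\big)\xi\big\|\lesssim\mu^{\frac32}+\sum_k|g_k|\Big(\frac{1}{|k|^2}-\frac{1}{e_k}\Big)\lesssim\mu^{\frac32}.
\end{align*}
The first term therefore contributes $O(\mu^4/N)$.

For the second term, note that $[q_x,B]=\sum_pa^\dagger(u_{p,x})a_p$, where $u_{p,x}$ has the Fourier coefficients $\sqrt N(\eta_{l,p}+\eta_{p-l,p})e^{i(p-l)x}$. Thus $\|u_{p,x}\|^2\leq4N\sum_{|k|>2|p|}\varphi_k^2$, and $\sum_p\|u_{p,x}\|^2/|p|\lesssim N\|\nabla\varphi\|^2\lesssim\mu$. The previous paragraph gives $\|q_ya_p\xi\|\lesssim\mu^{3/4}\|a_p\xi\|$. Hence
\begin{align*}
\|[q_x,B]q_y\xi\|\lesssim\mu^{\frac32}\sum_p\|u_{p,x}\|\,\|a_p\xi\|\lesssim\mu^2\ev{\cK}_\xi^{\frac12}\lesssim\mu^3\sqrt{\log N},
\end{align*}
and the second term contributes $O(\mu^7N^{-1}\log N)$.

In the last two terms we integrate first over $y$ at fixed $x-y$, using Parseval's identity. By Cauchy-Schwarz $|\varphi^{(p)}|^2\lesssim K_p\|\nabla\varphi\|^2\lesssim\mu K_p/N$, so the third term contributes at most $C\mu^2N^{-1}\sum_pK_p\ev{n_p}_\xi\lesssim\delta_1$. The fourth contributes at most $C\mu\ev{\cN}_{B\xi}\lesssim\mu^5/N$.
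\end{proof}

\subsection{Proof of Theorems \ref{Th:GP}, \ref{Th:Beyond} and \ref{Th:Upper}}
Since the $J_n$ are contractions and $\sum_ke_k\|b_k\xi\|^2=\ev{\bH}_\xi$, Lemmas \ref{Lem:A} and \ref{Lem:V} give
\begin{align}
\label{Eq:Squares}
\ev{\mathbb{A}+\mathbb{V}}_\Psi\leq\Big(\ev{\bH}_\xi^{\frac12}+C\delta_1^{\frac12}\Big)^2\leq\lambda^{(d)}+C'\delta.
\end{align}
In particular $\Psi$ is in the form domain of $H$, because $\sum_k\beta_k^2S_k^\dagger S_k$ and $Pvf^2P$ are bounded for fixed $N$. Furthermore
\begin{align*}
\ev{\bH}_\zeta\leq2\sum_k\|\widetilde A_k\zeta\|^2+\frac8N\sum_kt_k\beta_k^2\|\cN\zeta\|^2\lesssim\sqrt\mu+\mu^5\frac{\log N}{N}\lesssim\Theta.
\end{align*}
As $J_N$ commutes with $\cE$, Lemma \ref{Lem:Moments} yields $\ev{\cE}_\Psi\leq\ev{\cE}_\zeta\lesssim\delta$. By Proposition \ref{Prop:Main} and $\|\Psi\|^2=1+O(\mu^{5/4}N^{-1/2})$,
\begin{align*}
\ev{H-\EB}_\Psi\leq\big(\lambda^{(d)}+C\delta\big)\|\Psi\|^2.
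\end{align*}
The map $\xi\mapsto\Psi$ is linear and injective on a space of dimension $d$, so the min-max principle gives $E^{(d)}\leq\EB+\lambda^{(d)}+C\delta$. Together with Section \ref{Sec:Lower} this proves Theorem \ref{Th:Beyond}, and Theorem \ref{Th:GP} is the case $\kappa=0$, $d=1$.

In this case $\xi$ is the vacuum of the $b_k$. The first inequality in Eq.~(\ref{Eq:Squares}) and Eq.~(\ref{Eq:Moments}) then give $\ev{\mathbb{A}+\mathbb{V}+\cZ^2\cM}_\Psi\lesssim\frac{\log N}{N}$. The vector $\xi$ is supported on even values of $\cN$ and $B\xi$ on odd values, while $\cC=O(\cZ\cN)$ changes the parity of $\cN$. Hence, by Eq.~(\ref{Eq:B}),
\begin{align*}
|\ev{\cC}_\Psi|\leq2|\langle J_N\xi,\cC J_NB\xi\rangle|\lesssim\ev{\cZ\cN}_\xi^{\frac12}\ev{\cZ\cN}_{B\xi}^{\frac12}\lesssim\frac1N,
\end{align*}
and Theorem \ref{Th:Upper} follows from Proposition \ref{Prop:Main}.\qed

\end{document}
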